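\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\newcommand{\Down}{\mathcal{D}}
\newcommand{\Cvar}{\mathcal{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Cauchy}{\mathrm{Cauchy}}
\newcommand{\ub}{\vartriangleleft}
\newcommand{\dn}{{\downarrow}}

\title[A short proof that sequences suffice]{A short proof that sequences suffice for pointfree uniform completions}
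\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Manuell has shown that the completion of any pre-uniform locale is a lower triquotient of a locale of modulated Cauchy sequences. We give a short constructive proof of this theorem, including the explicit formula for the triquotiency assignment, by approximating Cauchy sequences with eventually constant sequences of opens.
\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{section}{-1}
\section{Introduction}

A point in the completion of a uniform space need not be the limit of any sequence from that space. For locales this obstruction disappears. Manuell \cite[Theorem 4.3]{manuell} proved that, for every pre-uniform locale $X$, the map $q$ which sends a modulated Cauchy sequence to its limit is a lower triquotient onto the completion of $X$. Vickers \cite[\S 7]{vickers} had earlier given a construction of this kind for the localic completion of a metric space.

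To prove the theorem one must produce a join-preserving map $q_\#$ which takes opens of the locale of Cauchy sequences to opens of the completion. In \cite{manuell} this is given by a formula on basic opens, and most of the effort goes into showing that the formula is consistent. The frame of Cauchy sequences is given a second presentation, suited to the coverage theorem, and the formula is then tested against each of the new relations.

We will instead obtain $q_\#$ as the composite of a frame homomorphism with a map that preserves joins by construction. The idea is to approximate a sequence by a `box' of positive opens
\[b_0,\ b_1,\ \dots,\ b_{k-1},\ b_\infty,\ b_\infty,\ b_\infty,\ \dots\]
in which $b_n$ locates the $n$th term and $b_\infty$ locates the limit. We can shrink one entry without disturbing the limit, and we can shrink the tail without disturbing the earlier entries. These two moves suffice to verify both the axioms for Cauchy sequences and the Frobenius condition. Manuell's formula is then simply read off.

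\section{Background}

We recall the definitions needed to state the theorem, keeping to the conventions of \cite{manuell}. General references are \cite{PicadoPultr} and, for the constructive theory, \cite{manuellUniform}. We use neither excluded middle nor choice, and `finite' means finitely enumerable.

\subsection{Frames and locales}

We write $\O X$ for the frame of opens of a locale $X$ and $f^*$ for the frame homomorphism of a locale map $f$. If $A$ is a subset of a poset, $\dn A$ is the downset it generates.

An open $a$ is \emph{positive}, written $a > 0$, if every family that covers it is inhabited, and $a \between b$ means $a \wedge b > 0$. A locale is \emph{overt} if each open is a join of positive ones. In that case $a \le \bigvee\{1 \mid a > 0\}$ for all $a$, and $0 < a \le \bigvee_\alpha a_\alpha$ implies $a \between a_\alpha$ for some $\alpha$. A classical reader may read $a > 0$ as $a \ne 0$ and ignore overtness.

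\subsection{Uniform structures}

A \emph{strong cover} of $X$ is a set of positive opens with join $1$. We say $V$ \emph{refines} $U$, and write $V \le U$, if $V \subseteq \dn U$. Put
\[\st(a,U) = \bigvee\{u \in U \mid a \between u\} \qquad\text{and}\qquad U^\star = \{\st(u,U) \mid u \in U\}.\]

\begin{definition}
 A \emph{pre-uniform locale} is an overt locale $X$ with a filter $\U$ of strong covers, ordered by refinement, in which each $U \in \U$ is refined by $V^\star$ for some $V \in \U$.
\end{definition}

Throughout, we fix a pre-uniform locale $(X,\U)$ and a base $\B$ of the filter $\U$. Given finitely many covers in $\U$, there is a $V \in \B$ such that $V^\star$, and hence also $V$, refines them all.

We write $a \ub_U b$ for $\st(a,U) \le b$, and $a \ub b$ if this holds for some $U \in \B$ (equivalently, some $U \in \U$). We use the following elementary properties of this relation (see \cite[\S\S 2--3]{manuellUniform}). It is contained in $\le$, it is closed under finite meets in $\O X \times \O X$, and $a' \le a \ub b \le b'$ implies $a' \ub b'$. Finally, it interpolates: if $a \ub b$, then $a \ub c \ub b$ for some $c$.

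\subsection{The completion}

The completion $\Cvar X$ is the locale of regular Cauchy filters on $X$ (see \cite[\S 4]{manuellUniform}). That is, $\O\Cvar X$ has a generator $[a \in F]$ for each $a \in \O X$, subject to
\begin{enumerate}[label=(C\arabic*)]
 \item $[1 \in F] = 1$,
 \item $[a \wedge b \in F] = [a \in F] \wedge [b \in F]$,
 \item $[a \in F] \le \bigvee\{1 \mid a > 0\}$,
 \item $\bigvee_{u \in U} [u \in F] = 1$ for $U \in \U$,
 \item $[a \in F] \le \bigvee_{c \ub a} [c \in F]$.
\end{enumerate}
By (C1) and (C2), every open of $\Cvar X$ is a join of generators. From (C2)--(C4) we get
\begin{equation}\label{eq:split}
 [a \in F] = \bigvee\{[a \wedge w \in F] \mid w \in W,\ a \between w\} \qquad\text{for each } W \in \U.
\end{equation}

\subsection{Quotients and downsets}

A \emph{suplattice homomorphism} is a map that preserves all joins.

\begin{definition}
 A locale map $f\colon Z \to Y$ is a \emph{lower triquotient}, with \emph{triquotiency assignment} $f_\#$, if $f_\#\colon \O Z \to \O Y$ is a suplattice homomorphism satisfying $f_\#(1) = 1$ and the \emph{Frobenius condition} $f_\#(z \wedge f^*(y)) = f_\#(z) \wedge y$.
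\end{definition}

Such maps are triquotients in the sense of Plewe \cite{plewe}, and so are pullback-stable regular epimorphisms.

Our suplattice homomorphism will come from the frame $\Down P$ of downsets of a poset $P$. The next lemma is a frame-valued form of the density arguments used in forcing: classically, when $\phi$ is constantly true, $L$ is the regular open algebra of $P$. It is also close to the passage from suplattice homomorphisms to overt sublocales in \cite{BungeFunk}.

\begin{lemma}\label{lem:density}
 Let $\phi\colon P \to \O Y$ be a function from a poset to a frame, and put $\phi(A) = \bigvee_{p \in A} \phi(p)$ for $A \in \Down P$. There is a quotient frame $L$ of $\Down P$ such that
 \begin{enumerate}[label=\roman*)]
  \item $\phi$ descends to a suplattice homomorphism $L \to \O Y$,
  \item if $\phi(p) \le \phi(B \cap \dn p)$ for every $p \in A$, then $A \preceq B$,
 \end{enumerate}
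 where $A \preceq B$ means that the image of $A$ in $L$ lies below that of $B$.
\end{lemma}
\begin{proof}
 Let $A \sim B$ mean that $\phi(A \cap C) = \phi(B \cap C)$ for all $C \in \Down P$. This equivalence relation respects finite intersections, and it respects unions since $\phi$ sends unions to joins. So $L = \Down P/{\sim}$ is a quotient frame, and taking $C = P$ gives (i). Under the hypothesis of (ii), each $p \in A \cap C$ has $\phi(p) \le \phi(B \cap \dn p) \le \phi(A \cap B \cap C)$. Hence $A \sim A \cap B$.
\end{proof}

\section{Cauchy sequences and their tails}

A modulated Cauchy sequence consists of a sequence $s$ in $X$ and a left-total relation $m$ from $\B$ to $\N$, which relates each cover to stages from which the terms are close with respect to that cover.

\begin{definition}[{\cite[Definition 2.1]{manuell}}]
 The frame $\O\Cauchy(X)$ has generators $[s(n) \in a]$ and $[m(U) = k]$, where $n,k \in \N$, $a \in \O X$ and $U \in \B$. Its relations say that
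 \begin{enumerate}[label=(S\arabic*)]
  \item $a \mapsto [s(n) \in a]$ is a frame homomorphism for each $n$,
  \item $\bigvee_{k \in \N} [m(U) = k] = 1$,
  \item $[m(U) = k] \le \bigvee_{w \in U} [s(n) \in w] \wedge [s(n') \in w]$ for $n,n' \ge k$.
 \end{enumerate}
\end{definition}

Note that (S1) and overtness give $[s(n) \in a] \le \bigvee\{1 \mid a > 0\}$.

The statement that $s$ is eventually in $a$ is not geometric. However, a frame has all meets, and so we may still form the open
\[T(a) = \bigvee_{N \in \N}\, \bigwedge_{n \ge N} [s(n) \in a].\]

\begin{lemma}\label{lem:tails}
 The map $T$ preserves finite meets. Moreover, if $U \in \B$, $v \ub_U a$ and $k' \le k$, then $[m(U) = k'] \wedge [s(k) \in v] \le T(a)$.
\end{lemma}
\begin{proof}
 The first claim holds because $T$ is a directed join of maps that preserve finite meets. For the second, (S3) gives for every $n \ge k'$ that
 \[[m(U) = k'] \wedge [s(k) \in v] \le \bigvee_{w \in U} [s(k) \in v \wedge w] \wedge [s(n) \in w] \le \bigvee_{\substack{w \in U \\ v \between w}} [s(n) \in w] \le [s(n) \in a]. \qedhere\]
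\end{proof}

\section{The limit map}

The limit of a Cauchy sequence should be the regularisation of its filter of tails. Manuell uses this description to motivate the following formula. With $T$ at hand, it also serves to prove that the formula defines a locale map.

\begin{definition}[{\cite[Definition 3.1]{manuell}}]\label{def:limit}
 The \emph{limit map} $q\colon \Cauchy(X) \to \Cvar X$ is given by $q^*([a \in F]) = H(a)$, where
 \[H(a) = \bigvee_{U \in \B}\ \bigvee_{v \ub_U a' \ub a}\ \bigvee_{k' \le k} [m(U) = k'] \wedge [s(k) \in v].\]
\end{definition}

\begin{lemma}
 The opens $H(a)$ satisfy \textup{(C1)--(C5)}, so that $q$ is well defined.
\end{lemma}
\begin{proof}
 We claim that $H(a) = \bigvee_{c \ub a} T(c)$. Lemma~\ref{lem:tails} gives $\le$. Conversely, given $c \ub a$, interpolate to get $c \ub_U a' \ub a$ with $U \in \B$. For each $k'$ we have $T(c) \le \bigvee_{k \ge k'} [s(k) \in c]$ and hence $[m(U) = k'] \wedge T(c) \le H(a)$. Thus $T(c) \le H(a)$ by (S2).

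 Now (C1) and (C2) hold because $T$ and $\ub$ respect finite meets, and (C5) holds by interpolation. For (C3) we have $H(a) \le \bigvee_k [s(k) \in a] \le \bigvee\{1 \mid a > 0\}$. For (C4), take $V,W \in \B$ with $V^\star \le W$ and $W^\star \le U$. Each $v \in V$ satisfies $v \ub_V w \ub u$ for some $w \in W$ and $u \in U$, and so
 \[\bigvee_{u \in U} H(u) \ge \bigvee_{k \in \N} \bigvee_{v \in V} [m(V) = k] \wedge [s(k) \in v] = 1. \qedhere\]
\end{proof}

\section{The completion as a quotient}\label{sec:quotient}

We now make the boxes of the introduction into a poset. A box carries information about $s$. To carry information about $m$ as well, we attach finitely many promises $(V,k)$, each saying that from stage $k$ onwards every term shares a member of $V$ with the limit.

\begin{definition}
 A \emph{box} is an eventually constant sequence $b = (b_n)_{n \in \N}$ of positive opens of $X$. Its eventual value is denoted by $b_\infty$. For a finite set $R \subseteq \B \times \N$ put
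 \[R_n = \{v \in {\textstyle\bigcup}\B \mid v \in \dn V \text{ for all } (V,k) \in R \text{ with } k \le n\}.\]
 A \emph{condition} is a pair $(b,R)$ of a box and such a set, with $b_n \vee b_\infty \in \dn R_n$ for all $n \in \N$. The conditions form a poset $P$, where $(b',R') \le (b,R)$ if $b' \le b$ pointwise and $R' \supseteq R$. The \emph{weight} of a condition is $\phi(b,R) = [b_\infty \in F] \in \O\Cvar X$.
\end{definition}

Replacing the box of a condition by any smaller box gives a condition again. In particular, suppose $b$ is constant from stage $k$ onwards and $b_\infty \between a$. Then we may pass to the box $b^{k,a}$ which agrees with $b$ before stage $k$ and equals $b_\infty \wedge a$ from then on.

Let $L$ and $\phi\colon L \to \O\Cvar X$ be given by Lemma~\ref{lem:density}. We interpret the generators of $\O\Cauchy(X)$ by the downsets
\begin{align*}
 S_n(a) &= \{(b,R) \in P \mid b_n \le a\}, \\
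 M(U,k) &= \{(b,R) \in P \mid (V,k) \in R \text{ for some $V$ with } V^\star \le U\},
\end{align*}
where in the first line we also allow $n = \infty$.

\begin{lemma}\label{lem:h}
 There is a frame homomorphism $h\colon \O\Cauchy(X) \to L$ sending $[s(n) \in a]$ to the class of $S_n(a)$ and $[m(U) = k]$ to the class of $M(U,k)$.
\end{lemma}
\begin{proof}
 We check the three relations, using Lemma~\ref{lem:density}(ii) for the first two.

 (S1) The map $S_n$ preserves finite meets already in $\Down P$. Suppose $(b,R) \in S_n(\bigvee_\alpha a_\alpha)$. As $b_n$ is positive, $b_n \between a_\alpha$ for some $\alpha$. Shrinking the single entry $b_n$ to $b_n \wedge a_\alpha$ gives a condition of the same weight in $S_n(a_\alpha)$. Thus $S_n(\bigvee_\alpha a_\alpha) \preceq \bigcup_\alpha S_n(a_\alpha)$, and the reverse inclusion is clear.

 (S2) Let $U \in \B$ and $p = (b,R) \in P$, with $b$ constant from stage $k$ onwards. Take $V \in \B$ such that $V^\star$ refines $U$ and every cover occurring in $R$, and put $R' = R \cup \{(V,k)\}$. For each $v \in V$ with $b_\infty \between v$, the pair $(b^{k,v},R')$ is a condition, since $R'_n = R_n$ for $n < k$ and $v \in R'_n$ for $n \ge k$. These conditions lie in $M(U,k) \cap \dn p$, and their weights have join $\phi(p)$ by \eqref{eq:split}. Thus $P \preceq \bigcup_k M(U,k)$.

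 (S3) Let $(b,R) \in M(U,k)$, as witnessed by $V$. For $n \ge k$ some member of $V$ lies above both $b_n$ and the positive open $b_\infty$, so $b_n \le \st(b_\infty,V)$. This star lies below a member of $U$, because $b_\infty \in \dn V$ and $V^\star \le U$. Therefore
 \begin{equation}\label{eq:small}
  M(U,k) \subseteq \bigcup_{w \in U}\ \bigcap_{k \le n \le \infty} S_n(w),
 \end{equation}
 which implies (S3).
\end{proof}

\begin{definition}
 The suplattice homomorphism $q_\#\colon \O\Cauchy(X) \to \O\Cvar X$ is the composite $\phi \circ h$.
\end{definition}

This is precisely the map specified in \cite[Definition 4.1]{manuell}, as we now check.

\begin{lemma}\label{lem:formula}
 The map $q_\#$ is the unique suplattice homomorphism satisfying
 \begin{equation}\label{eq:formula}
  q_\#\Big(\bigwedge_i [s(n_i) \in a_i] \wedge \bigwedge_j [m(U_j) = k_j]\Big)
  = \bigvee_{\substack{(V_j)_j \text{ in } \B \\ V_j^\star \le U_j}}\ \bigvee_{\substack{(v_i)_i \text{ in } \bigcup\B \\ v_i \in \dn V_j \text{ if } k_j \le n_i \\ v_i \between a_i}} \bigwedge_i [v_i \in F]
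 \end{equation}
 for all finite lists $(n_i,a_i)_i$ and $(U_j,k_j)_j$ with the $n_i$ distinct and the $a_i$ positive.
\end{lemma}
\begin{proof}
 These opens form a base by (S1) and overtness, which gives uniqueness. The left-hand side is $\phi(A)$, where $A = \bigcap_i S_{n_i}(a_i) \cap \bigcap_j M(U_j,k_j)$.

 Given $(b,R) \in A$, take $(V_j,k_j) \in R$ with $V_j^\star \le U_j$, and take $v_i \in R_{n_i}$ above $b_{n_i} \vee b_\infty$. Since $v_i \wedge a_i \ge b_{n_i} > 0$, these data index a term on the right, and that term lies above $[b_\infty \in F]$.

 Conversely, suppose $(V_j)_j$ and $(v_i)_i$ index a term on the right. This term is $[t \in F]$ for $t = \bigwedge_i v_i$. Let $R$ be the set of pairs $(V_j,k_j)$ and let $W \in \B$ refine every $V_j$. For each $w \in W$ with $t \between w$, define a box by $b_{n_i} = v_i \wedge a_i$ and $b_n = t \wedge w$ for all other $n$. Then $b_n \vee b_\infty$ lies below $v_i \in R_n$ when $n = n_i$ and below $w \in R_n$ otherwise. So $(b,R)$ is a condition, and it lies in $A$ and has weight $[t \wedge w \in F]$. Hence $[t \in F] \le \phi(A)$ by \eqref{eq:split}.
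\end{proof}

\begin{theorem}[Manuell]\label{thm:main}
 For any pre-uniform locale $X$ and any base $\B$ of its uniformity, $q\colon \Cauchy(X) \to \Cvar X$ is a lower triquotient and $q_\#$ is a triquotiency assignment for it.
\end{theorem}
\begin{proof}
 Taking both lists empty in \eqref{eq:formula} gives $q_\#(1) = 1$. For the Frobenius condition, first observe that every downset $A$ satisfies
 \begin{equation}\label{eq:tail}
  \phi(A \cap S_\infty(a)) = \phi(A) \wedge [a \in F].
 \end{equation}
 Here $\le$ is clear. For $\ge$ we must show that $[b_\infty \wedge a \in F]$ lies below the left-hand side for each $(b,R) \in A$. By (C3) we may assume $b_\infty \between a$, and then this open is the weight of $(b^{k,a},R) \in A \cap S_\infty(a)$ for large $k$.

 Now $hq^*([a \in F])$ is the class of $Q = \bigcup \big(M(U,k') \cap S_k(v)\big)$, where the union is indexed as in Definition~\ref{def:limit}. We claim that
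 \[S_\infty(c) \preceq Q \quad\text{for all } c \ub a, \qquad\text{and}\qquad Q \subseteq S_\infty(a).\]
 For the first, take $c \ub_U a' \ub a$ with $U \in \B$. Since (S2) holds in $L$ and boxes are eventually constant, $S_\infty(c) \preceq \bigcup_{k'} M(U,k') \cap S_\infty(c) \subseteq Q$. For the second, let $(b,R) \in M(U,k') \cap S_k(v)$ with $k' \le k$ and $v \ub_U a' \ub a$. By \eqref{eq:small}, some $w \in U$ lies above both $b_k$ and $b_\infty$. Then $v \wedge w \ge b_k > 0$, and so $b_\infty \le w \le \st(v,U) \le a$.

 Finally, let $z \in \O\Cauchy(X)$ and let $A$ be a downset representing $h(z)$. By (C5), \eqref{eq:tail} and the claim,
 \[\phi(A) \wedge [a \in F] \le \bigvee_{c \ub a} \phi(A \cap S_\infty(c)) \le \phi(A \cap Q) \le \phi(A \cap S_\infty(a)) = \phi(A) \wedge [a \in F].\]
 Thus $q_\#(z \wedge q^*(y)) = q_\#(z) \wedge y$ for $y = [a \in F]$, and hence for all $y$ by taking joins.
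\end{proof}

\section{Discussion}

\subsection{Relation to earlier work}

The theorem, the locale $\Cauchy(X)$ and the formulae for $q$ and $q_\#$ are all due to Manuell. Two steps in Lemma~\ref{lem:h} also have counterparts in his proof, namely placing a new value of the modulus beyond the terms already constrained, and deducing (S3) from a star refinement. He offers forcing as a reason to expect the theorem, and the use of forcing locales in place of choice is familiar from \cite{JoyalTierney} and \cite[\S 2.3]{henry}. Our contribution is to exhibit a poset for which such an argument can be carried out directly.

The saving comes from checking relations for a frame homomorphism. A suplattice homomorphism defined by \eqref{eq:formula} must be shown to be monotone and to respect each relation after it has been met with an arbitrary basic open. For $h$ it is enough to check the three original relations as they stand. We therefore need no second presentation, no coverage theorem and no results on infinite products of overt locales, and the Frobenius condition is proved without expanding \eqref{eq:formula}. Similarly, the map $T$ replaces the direct calculation that $q^*$ respects binary meets.

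\subsection{Other triquotiency assignments}

In the derivation preceding \cite[Definition 4.1]{manuell}, the opens $v_i$ are not required to lie in $\bigcup\B$. Our proof covers that version too. All we used about $\bigcup\B$ is that it contains each basic cover, so it may be replaced by $\O X$ in both \eqref{eq:formula} and the definition of $R_n$.

If any triquotiency assignment will do, the promises and Lemma~\ref{lem:formula} can be dropped altogether. Let $P$ be the poset of all boxes and define $M(U,k)$ to be the right-hand side of \eqref{eq:small}. Then (S1) is proved as before, (S2) follows from \eqref{eq:split} using the boxes $b^{k,w}$ with $w \in U$ and $b_\infty \between w$, and (S3) is immediate. The constant boxes show that $\phi(P) = 1$, and the proof of the Frobenius condition is unchanged.

\end{document}
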